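\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{corointro}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem*{rmksintro}{Remarks}

\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\DeclareMathOperator{\gr}{gr}

\title{Curved telescopes and Legendrian lifts of exact Lagrangian immersions
in circular contactizations}
\author{Claude}
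\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a Liouville manifold. We compute the Chekanov-Eliashberg
DG-category of every generic closed Legendrian in $S^1\times P$ whose
Lagrangian projection is exact. It is the cobar construction on the dual of the
positive-action part of $\cF[t^{\pm1}]$, where $\cF$ is a finite-dimensional
filtered curved $A_\infty$-category defined by polygons in $P$. Petr proved
such a formula for embedded graded Lagrangians with small and ordered
primitives. Here the Lagrangians may be immersed, obstructed and ungraded, and
the primitives are arbitrary. We also show that Koszul duality, which holds in
Petr's situation, can fail once the primitives are not ordered.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The DG-algebra of Chekanov \cite{Che02} and Eliashberg \cite{Eli98} is
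generated by the Reeb chords of a Legendrian, and its differential counts
pseudo-holomorphic discs. In the contactization $\R\times P$ of a Liouville
manifold it can be defined by counting polygons in $P$ \cite{EES07}, and these
polygons correspond exactly to the discs in the symplectization \cite{DR16a}.
In the circular contactization $(S^1\times P,\ker(d\theta-\lambda))$ the Reeb
flow is periodic, so the contact form has to be perturbed. There are then
infinitely many generators, and discs no longer project to pseudo-holomorphic
polygons. One would still like to express the algebra in terms of Floer theory
in $P$.

Sabloff \cite{Sab03} gave a combinatorial model for knots in circle bundles over
surfaces. In higher dimensions, the closest result to ours is due to Petr
\cite[Theorem B]{Pet22}. It concerns the Legendrian lift $\Lambda^\circ$ of a
family $L=(L(1),\dots,L(N))$ of embedded graded exact Lagrangians whose
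primitives satisfy
\begin{equation}\label{ordered}
0\le f_1<\dots<f_N\le 1/2 .
\end{equation}
Petr shows that $CE(\Lambda^\circ)$ is equivalent to its double Koszul dual,
and that its Koszul dual is
\begin{equation}\label{petr}
\overrightarrow{\Fuk}(L)\oplus\big(t\F[t]\otimes\Fuk(L)\big),\qquad \F=\Z/2 .
\end{equation}
Categories of this shape go back to Seidel \cite{Sei09}; see also \cite{BEE12}.
More recently, Kuwagaki, Petr and Shende \cite{KPS24} related Floer theory over
the Novikov ring in the base of a prequantization bundle, including bounding
cochains on immersed Lagrangians, to Legendrian lifts and their fillings.
Blakey, Chanda, Sun and Woodward \cite{BCSW24} built a version of Legendrian
contact homology for circle-fibered contact manifolds, and Bae, Kang and Kim
\cite{BKK26} studied the Rabinowitz Floer homology of Legendrian lifts. As far
as we know, these works do not extend Petr's description of the whole
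Chekanov-Eliashberg algebra of a nondegenerate contact form.

The Legendrians covered by Petr's theorem are very special: their components
are graphs over embedded Lagrangians, and they lie in disjoint slabs. We treat
all closed Legendrians with exact projection. The components may be knotted and
linked, they may have any height in the $\theta$-direction, and there need not be
an augmentation. Our argument does not use mapping tori. It rests on two steps.
\begin{enumerate}
\item We place many parallel copies next to $\Lambda^\circ$, and perturb the
contact form on a much smaller scale. The discs which run through the copies in
order are then still counted by polygons in $P$.
\item The chords from $\Lambda^\circ$ to its copies form a bimodule between the
unknown algebra of $\Lambda^\circ$ and an algebra made of polygons. A
continuation element generates this bimodule on both sides, which identifies
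the two algebras.
\end{enumerate}
The sections and their results are as follows.

\paragraph{Algebra.}
Section \ref{sec:alg} fixes our conventions on filtered curved
$A_\infty$-algebras. Their homogeneous elements carry an integer \emph{weight}
and a real \emph{level}, which will be a winding number and an action. We write
$\gr$ for the associated graded complex, and $\Omega C^\#$ for the cobar
construction on the dual of a positive algebra $C$.

\paragraph{Telescope of a directed sequence.}
In section \ref{sec:tel} we consider a curved directed category $\cU$ with
objects $X_0,X_1,\dots$ and continuation elements $e_i:X_i\to X_{i+1}$
(Definition \ref{def:seq}). From the objects $X_i$ with $i\ge1$ we build its
\emph{telescope algebra} $\cT(\cU)$, and we prove the following.

\begin{thmintro}\label{thmA}
Let $\cU$ be a directed sequence for which $A=\cU(X_0,X_0)$ is positive. Let
$C$ be a positive minimal filtered $A_\infty$-algebra, and let
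$\iota:C\to\cT(\cU)$ be a morphism. Suppose that
\[
\gr\iota^1:\gr C\to\gr\cT(\cU)\qquad\text{and}\qquad
\cdot\,e_0:\gr A\to\gr\cU(X_0,X_1)
\]
are quasi-isomorphisms in all positive levels. Then there is a
weight-preserving quasi-isomorphism of DG-algebras
$\Omega A^\#\to\Omega C^\#$.
\end{thmintro}

Telescopes and localization at continuation elements come from the work of
Abouzaid and Seidel; see \cite{AS10,GPS20}. Comparing two curved algebras
through a generator of a bimodule is close to Fukaya's use of cyclic elements
\cite{Fuk17}. Parallel copies are used for related purposes in
\cite{EL23,Pet22}.

\paragraph{Chekanov-Eliashberg DG-category.}
Section \ref{sec:ce} collects the standard facts about discs in symplectizations
that we use. We allow every compactly supported conformal change of
$d\theta-\lambda$ whose Reeb vector field $R$ satisfies $d\theta(R)>0$. Such
forms are called \emph{admissible}, and they include those of \cite{Pet22}.

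\paragraph{Legendrian lifts of exact Lagrangian immersions.}
In section \ref{sec:main}, $\Lambda^\circ\subset S^1\times P$ is a closed
Legendrian with exact projection $L$. Equivalently, $\Lambda^\circ$ lifts to a
closed Legendrian $\Lambda\subset\R\times P$, and we fix such a lift. Using only
polygons in $P$, we define a curved $A_\infty$-category $\cF$ whose objects are
the components of $\Lambda$. As a vector space,
\[
\cF=H^*(\Lambda)\oplus\langle\text{ordered double points of }L\rangle .
\]
The level $a$ is zero on $H^*(\Lambda)$, and equals $\theta(q)-\theta(p)$ on an
ordered double point $(p,q)\in\Lambda\times\Lambda$. We extend the operations
$t$-linearly to $\cF[t^{\pm1}]$, where $t^kx$ has weight $k$ and level
$k+a(x)$.

\begin{thmintro}\label{thmB}
Let $\Lambda^\circ\subset S^1\times P$ be a closed Legendrian whose projection
is exact and has only transverse double points. Choose any admissible contact
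form for which $\Lambda^\circ$ is chord generic, and any regular almost complex
structure. Then there is a weight-preserving quasi-equivalence of DG-categories
\[
CE(\Lambda^\circ)\xrightarrow{\ \sim\ }\Omega\big(\cF[t^{\pm1}]_{>0}\big)^\# .
\]
\end{thmintro}

The right-hand side is freely generated by symbols $x_{(k)}$, where $x$ runs
through a homogeneous basis of $\cF$ and $k+a(x)>0$. Its differential is
\[
\partial x_{(k)}=\sum_{d\ge0}\ \sum_{x^1,\dots,x^d}
\langle\mu^d_\cF(x^1,\dots,x^d),x\rangle
\sum_{\substack{k_1+\dots+k_d=k\\ k_m+a(x^m)>0}}x^1_{(k_1)}\cdots x^d_{(k_d)} .
\]
No assumption is made on $H_1(P)$, $c_1(P)$ or the Maslov class. Under the
grading assumptions of \cite{Pet22} the quasi-equivalence preserves degrees,
with $t$ in the degree denoted there by $2r$.

In the next statement $\cE$ is the set of components, $E(-)$ is the Koszul dual
(the graded dual of the bar construction), and the contact form is
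$C^1$-close to $d\theta-\lambda$.

\begin{corointro}
Assume that each component of $L$ is embedded, with arbitrary primitive.
\begin{enumerate}
\item The category $\cF$ is quasi-equivalent to $\Fuk(L)$, and
$E(CE(\Lambda^\circ))\simeq\F_\cE\oplus\cF[t^{\pm1}]_{>0}$. When
\eqref{ordered} holds, this is \eqref{petr}.
\item There are two graded exact circles in $T^*S^1$, with primitives taking
values in $[0,1/2]$, for which $CE(\Lambda^\circ)$ is not quasi-equivalent to
$E(E(CE(\Lambda^\circ)))$.
\end{enumerate}
\end{corointro}

\begin{rmksintro}
\begin{enumerate}
\item Apart from genericity, exactness is the only hypothesis left on the
Legendrian, and we have not removed it. Without it $L$ may bound smooth
pseudo-holomorphic discs, and our construction of $\cF$ does not apply.
\item The construction of $\cF$ involves choices, and Theorem \ref{thmB} holds
for all of them. For immersed components we expect $\cF$ to be a mod $2$ version
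of the algebra of Akaho and Joyce \cite{AJ10}. We neither prove nor use this.
\end{enumerate}
\end{rmksintro}

\section{Algebra}\label{sec:alg}

Let $\cE$ be a finite set and $\F_\cE=\prod_\cE\F$. Vector spaces are
$\F_\cE$-bimodules, and tensor products are taken over $\F_\cE$. An algebra is
thus the same as a category with set of objects $\cE$. We do not require a
cohomological degree. When there is one, all our constructions respect it.

\subsection{Filtered $A_\infty$-algebras}

\begin{defin}
A \emph{filtered space} is a direct sum $W=\bigoplus W_{k,a}$, indexed by a
weight $k\in\Z$ and a level $a\in\R$, in which each weight carries only
finitely many levels. We write $W_{>0}$ and $W_{\ge0}$ for the parts of positive
and non-negative level.

A \emph{filtered $A_\infty$-algebra} is a filtered space with operations
$(\mu^d)_{d\ge0}$ satisfying the curved $A_\infty$-relations. The operations
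preserve the weight and do not decrease the level, and $\mu^0$ has positive
level. Units are not assumed. Morphisms $(f^d)_{d\ge0}$ are subject to the same
conditions. Filtered $A_\infty$-categories are defined likewise, with one finite
set of levels in each weight for all morphism spaces.
\end{defin}

Since the levels in a given weight are bounded, sums over insertions of $f^0$
are finite. Let $d_0$ be the level-preserving part of $\mu^1$, and let $x\cdot y$
be that of $\mu^2(x,y)$. As $\mu^0$ has positive level, $\gr W=(W,d_0)$ is a
complex. We call $W$ \emph{minimal} if $d_0=0$. A morphism $f$ is a \emph{weak
equivalence} if the level-preserving part $\gr f^1$ is a quasi-isomorphism.

\begin{lemma}\label{lem:transfer}
For every filtered $A_\infty$-algebra $W$, there is a minimal filtered
$A_\infty$-structure on $H(\gr W)$ and a weak equivalence $\iota:H(\gr W)\to W$.
If $W$ has no curvature, then neither has $H(\gr W)$, and $\iota^0=0$.
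\end{lemma}

\begin{proof}
This is curved homological perturbation, as in \cite[section 5.4]{FOOO09}.
Choose chain maps $i:H(\gr W)\to\gr W$ and $p:\gr W\to H(\gr W)$ and a homotopy
$G$, all preserving weight and level, with $pi=1$ and $ip=1+d_0G+Gd_0$. Let
$\mu'$ be obtained from $\mu$ by removing $d_0$ from $\mu^1$.

Consider planar rooted trees whose vertices have any number $\ge0$ of incoming
edges. Put $i$ at the inputs, $\mu'$ at the vertices and $G$ on the internal
edges. Summing over trees with $p$ at the root gives the operations. Summing
with $G$ at the root, and adding $i$, gives $\iota$.

It remains to see that these sums are finite. Once homogeneous inputs are fixed,
only finitely many weights, hence finitely many levels, occur on the edges. A
vertex with at most one incoming edge then raises the level by a definite
amount. The number of such vertices is therefore bounded, and so is the size of
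the tree.
\end{proof}

\subsection{Cobar construction}

We call a filtered $A_\infty$-algebra $C$ \emph{positive} if all its levels are
positive and it is finite-dimensional below each level. In this case
$\Omega C^\#$ is the unital free algebra on a homogeneous basis of $C$, with
\[
\partial x=\sum_{d\ge0}\ \sum_{x_1,\dots,x_d}
\langle\mu^d(x_1,\dots,x_d),x\rangle\,x_1\cdots x_d .
\]
The sum is finite. The same formula associates a DG-map
$\Omega C'^\#\to\Omega C^\#$ to a morphism $C\to C'$ of positive algebras. We
define the level of a word as the sum of the levels of its letters. Neither
$\partial$ nor these DG-maps increase it.

\begin{lemma}\label{lem:cobar}
Let $\Phi$ be a DG-map between the free algebras on $X=\bigoplus_{a>0}X_a$ and
$X'=\bigoplus_{a>0}X'_a$, which are finite-dimensional in levels $\le T$.
Suppose that $\partial$ and $\Phi$ do not increase the level on words of level
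$\le T$. Their linear level-preserving parts give chain maps $X_a\to X'_a$. If
these are quasi-isomorphisms (resp.\ isomorphisms) for all $a\le T$, then so is
the restriction of $\Phi$ to the words of level $\le\ell$, for every
$\ell\le T$.
\end{lemma}

\begin{proof}
The level filtration of these complexes is finite, so it suffices to consider
its quotients. Constant terms strictly decrease the level. On each quotient,
$\partial$ and $\Phi$ therefore do not decrease the number of letters, and this
number defines a second finite filtration. On its quotients, $\Phi$ is a sum of
tensor products of the maps $X_a\to X'_a$. We conclude by the K\"unneth formula.
\end{proof}

\subsection{Limits}

We will meet sequences of algebraic structures, indexed by $\nu$, in which each
element of a fixed countable set of generators is present for large $\nu$. Since
$\F$ is finite, there is a subsequence along which every structure constant is
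eventually constant. We call the resulting structure a \emph{limit} of the
sequence. An identity which holds for large $\nu$ and involves finitely many
structure constants holds in the limit.

\section{Telescope of a directed sequence}\label{sec:tel}

\subsection{Definitions}

Morphisms are composed from left to right.

\begin{defin}\label{def:seq}
A \emph{directed sequence} is a filtered $A_\infty$-category $\cU$ with objects
$X_i$, $i\ge0$, together with $d_0$-cocycles $e_i\in\cU(X_i,X_{i+1})$ of weight
and level $0$ which commute with $\F_\cE$. We require that $\cU(X_i,X_j)=0$ for
$i>j$, and that for $i<j$ the maps
\[
\cdot\,e_j:\gr\cU(X_i,X_j)\to\gr\cU(X_i,X_{j+1}),\qquad
e_i\,\cdot:\gr\cU(X_{i+1},X_{j+1})\to\gr\cU(X_i,X_{j+1})
\]
be quasi-isomorphisms.
\end{defin}

Let $\mu^0_i$ be the curvature of $X_i$. Adjoin strict units to $\cU$, and form
the formal sum
\[
Y=\bigoplus_{i\ge1}(X_i\oplus X_i'),\qquad X_i'=X_i[1].
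\]
A homogeneous endomorphism of $Y$ is a matrix whose entries have a given weight
and level, with finitely many nonzero entries for each source summand. Let
$\delta$ be the endomorphism with entries
\[
1:X_i'\to X_i,\qquad e_i:X_i'\to X_{i+1},\qquad \mu^0_i:X_i\to X_i' .
\]
The first two kinds of entries form the part $\delta_0$ of level $0$, which is
the differential of the usual mapping telescope. The third kind is there to
absorb the curvature, as in a contractible matrix factorization. We set
\[
\mu^d_Y(b_1,\dots,b_d)=\sum\mu(\delta,\dots,\delta,b_1,\delta,\dots,\delta,
b_d,\delta,\dots,\delta).
\]
Of two composable entries of $\delta$, one is some $\mu^0_i$ and so has positive
level. Hence the sum is finite. The operations $\mu_Y$ satisfy the curved
$A_\infty$-relations, as does any such deformation.

Let $\cT(\cU)$ be the space of strictly triangular endomorphisms of $Y$, that
is, those whose entries go from an index $i$ to an index $j>i$.

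\begin{lemma}
The operations $\mu_Y$ make $\cT(\cU)$ a filtered $A_\infty$-algebra.
\end{lemma}

\begin{proof}
The operations $\mu_Y^d$ with $d\ge1$ preserve $\cT(\cU)$, because $\cU$ is
directed. Consider the block of $\mu^0_Y$ on $X_i\oplus X_i'$. Terms with three
or more entries of $\delta$ contain a unit, and so vanish. What remains is
\[
\mu^0_i+\mu^2(\mu^0_i,1)\ \text{ on }X_i,\qquad
\mu^0_i+\mu^2(1,\mu^0_i)\ \text{ on }X_i',
\]
together with $\mu^1(\mu_i^0)$ and $\mu^1(1)$ between them. All four are zero,
so $\mu^0_Y\in\cT(\cU)$. No two entries of $\delta_0$ are composable, so the
part of $\mu_Y^0$ of level $0$ is $\sum d_0e_i=0$.
\end{proof}

\subsection{The associated graded complex}

For $i\ge0$, let $N_i$ be the space of morphisms from $X_i$ to
$\bigoplus_{j>i}(X_j\oplus X_j')$, with differential
$b\mapsto d_0b+b\cdot\delta_0$. Let $r_i:N_{i+1}\to N_i$ be the
level-preserving part of $b\mapsto\mu^2(e_i,b)+\mu^3(e_i,b,\delta_0)$. It is a
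chain map by the $A_\infty$-relations.

\begin{lemma}\label{lem:tel}
The following maps are quasi-isomorphisms:
\begin{enumerate}
\item the inclusions $\gr\cU(X_i,X_j)\to N_i$ for $j>i$;
\item the maps $r_i$;
\item the restriction $\gr\cT(\cU)\to N_1$ to the source summand $X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $N_i$ is the mapping telescope of the quasi-isomorphisms
$\cdot\,e_j$ for $j>i$, which gives (1). The map $r_i$ restricts to
$e_i\,\cdot:\gr\cU(X_{i+1},X_{i+2})\to\gr\cU(X_i,X_{i+2})$, so (2) follows from
(1).

For (3), fix a weight and a level. An element of $\cT(\cU)$ is a family
$(b_i,b_i')_{i\ge1}$, where $b_i,b_i'\in N_i$ are its restrictions to $X_i$ and
$X_i'$. Writing $d$ for the differential of $N_i$, the differential of this
family has components $db_i$ and $db_i'+b_i+r_ib_{i+1}$. Thus $\gr\cT(\cU)$ is,
up to shift, the cone of
\[
1+r:\prod_{i\ge1}N_i\to\prod_{i\ge1}N_i .
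\]
By (2), the induced map on $\prod H(N_i)$ is surjective, and its kernel projects
isomorphically to $H(N_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sec:proofA}

Let $M$ be the space of morphisms from $X_0$ to $Y$, so that $\gr M=N_0$. The
operations of $\cU$, with insertions of $\delta$, make $M$ an
$(A,\cT(\cU))$-bimodule. Pulling back along $\iota$ makes it an
$(A,C)$-bimodule. Equivalently, $A\oplus M\oplus C$ is a triangular filtered
$A_\infty$-algebra. We deform its operations by inserting
$e_0\in\cU(X_0,X_1)\subset M$ in all possible ways. By triangularity, $e_0$ is
inserted at most once. (In the graded case, shift $M$ so that $e_0$ has degree
$1$.)

The part of level $0$ of the new curvature is $d_0e_0+e_0\cdot\delta_0$. It
vanishes, since $\delta_0$ has no entry with source $X_1$. Hence
\[
Z=A\oplus M_{>0}\oplus C
\]
is a filtered $A_\infty$-algebra, and the projections $A\leftarrow Z\to C$ are
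strict morphisms.

The kernel of $\gr Z\to\gr C$ is the cone of the positive-level part of
\[
\gr A\xrightarrow{\ \cdot\,e_0\ }\gr\cU(X_0,X_1)\hookrightarrow N_0 .
\]
The kernel of $\gr Z\to\gr A$ is the cone of the positive-level part of
\[
\gr C\xrightarrow{\ \gr\iota^1\ }\gr\cT(\cU)\longrightarrow N_1
\xrightarrow{\ r_0\ }N_0 .
\]
Both cones are acyclic, by the hypotheses and Lemma \ref{lem:tel}. So both
projections are weak equivalences.

Let $H\to Z$ be given by Lemma \ref{lem:transfer}. We obtain weak equivalences
$A\leftarrow H\to C$. Since $H$ and $C$ are minimal, $\gr H\to\gr C$ is an
isomorphism. In particular $H$ is positive. By Lemma \ref{lem:cobar},
$\Omega A^\#\to\Omega H^\#$ is a quasi-isomorphism and
$\Omega C^\#\to\Omega H^\#$ is an isomorphism. The theorem follows. \qed

\section{Chekanov-Eliashberg DG-category}\label{sec:ce}

\subsection{Admissible forms}

Let $(P,\lambda)$ be the completion of a Liouville domain. We set
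$V=\R\times P$, $V^\circ=(\R/\Z)\times P$ and $\alpha=d\theta-\lambda$. The
translate of $\Lambda\subset V$ by $k$ in the $\theta$-direction is written
$\Lambda+k$.

Let $h:V^\circ\to(0,\infty)$ be equal to $1$ outside a compact set. We call $h$,
or the form $\alpha/h$, \emph{admissible} if the Reeb vector field $R_h$ of
$\alpha/h$ satisfies $d\theta(R_h)>0$. There is then no contractible closed
orbit. The vector field $R_h$ is the contact vector field with Hamiltonian $h$.
It depends linearly on $h$, so the admissible functions form a convex set.

A Legendrian is \emph{chord generic} if its chords are nondegenerate and lie on
distinct Reeb trajectories. All almost complex structures are lifted from a fixed
cylindrical one outside a compact subset of $P$, so that the maximum principle
applies.

\begin{fact}[{\cite[Proposition 3.13]{DR16b}, \cite{BEHWZ03,Ekh08}; see
\cite[section 3]{Pet22}}]
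Let $\Lambda^\circ\subset V^\circ$ be closed and chord generic for an admissible
$h$. A generic cylindrical almost complex structure $J$ on $\R\times V^\circ$ is
\emph{regular}: all moduli spaces of discs with boundary on
$\R\times\Lambda^\circ$ and one positive puncture are transversely cut out. Let
$n(c_0;c_1,\dots,c_d)\in\F$ count the discs, rigid up to translation, with
positive end $c_0$ and negative ends $c_1,\dots,c_d$. Then
\[
\partial c_0=\sum n(c_0;c_1,\dots,c_d)\,c_1\cdots c_d
\]
defines a differential on the free category $CE(\Lambda^\circ,h,J)$ generated by
the chords, and it decreases the total length of words.
\end{fact}

Dually, $\mu^d(c_1,\dots,c_d)=\sum n(c_0;c_1,\dots,c_d)\,c_0$ satisfies the
curved $A_\infty$-relations. We call $c_1,\dots,c_d$ the inputs and $c_0$ the
output.

Suppose that $\Lambda^\circ$ lifts to a closed $\Lambda\subset V$. A chord has
\emph{weight} $k$ if it lifts to a chord from $\Lambda$ to $\Lambda+k$. Discs lift
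to $\R\times V$, so $\partial$ preserves the weight. Since $d\theta(R_h)$ is
bounded away from $0$, there are finitely many chords below any given weight.

\subsection{Discs and polygons}

\begin{fact}[{\cite[Proposition 2.3]{EES07}, \cite[Theorem 2.1]{DR16a}}]
\label{fact:lift}
Let $\Lambda'\subset V$ be a closed Legendrian whose projection $L'$ has only
transverse double points. There are compatible almost complex structures $J^P$ on
$P$ which are integrable, and make $L'$ real-analytic, near the double points. A
generic one is regular for the polygons on $L'$ with one positive corner. Its
cylindrical lift $J$ is then regular for $(\Lambda',\alpha)$, and projection to
$P$ identifies discs up to translation with polygons.
\end{fact}

\begin{lemma}\label{lem:stable}
In this situation, let $(h,J')$ be sufficiently $C^\infty$-close to $(1,J)$.
Then the chords of $\Lambda'$ for $\alpha/h$ correspond to those for $\alpha$,
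and the counts of rigid discs are equal to the counts of rigid polygons.
\end{lemma}

\begin{proof}
The finitely many nondegenerate chords and regular rigid discs persist uniquely,
by the implicit function theorem. Conversely, as $(h,J')\to(1,J)$, rigid discs
subconverge to a building of index $1$. There are no closed Reeb orbits, so each
component is a disc with one positive puncture. By regularity, each nontrivial
component has index at least $1$. The building is therefore a single rigid disc.
\end{proof}

\subsection{Continuation}

A compact interval $I\subset(0,\infty)$ is a \emph{window} if its endpoints are
not lengths of chords and its width is less than half the length of the shortest
chord. The chords with length in $I$ span a complex $C_I$, whose differential
counts strips.

\begin{fact}\label{fact:cont}
Let $(h,J)$ and $(h',J')$ be admissible, chord generic and regular, and let
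$\rho>0$ be an upper bound for $|\log(h/h')|$.
\begin{enumerate}
\item There is a weight-preserving DG-functor
$\Phi:CE(\Lambda^\circ,h,J)\to CE(\Lambda^\circ,h',J')$ which multiplies lengths
by at most $e^{2\rho}$.
\item Let $I$ be a window for both forms. Suppose that $\rho$ is small in terms
of $\max I$, the shortest chord, and the distance from $\partial I$ to the
lengths of chords. Then the linear part of $\Phi$ is a quasi-isomorphism on
$C_I$.
\item For closed Legendrians in $(V,\alpha/h)$, the homology of $C_I$ does not
change along a Legendrian isotopy during which $I$ remains a window. The same
holds for the summand spanned by the chords from one sublink to another.
\end{enumerate}
\end{fact}

The functor in (1) is the usual cobordism map \cite{Ekh08,DR16b}. It counts rigid
discs with boundary on the cylinder over $\Lambda^\circ$, in the completion of
the part of the symplectization between $\alpha/h'$ and $e^{2\rho}\alpha/h$.

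Statement (2) is Floer's continuation argument. One concatenates with the
cobordism in the opposite direction and deforms the result to a cylinder. A strip
with both ends in $I$ has too little energy to degenerate otherwise than by
breaking at a chord with length in $I$. So the deformation gives an ordinary
chain homotopy.

For (3), trade the isotopy for a compactly supported change of contact form,
subdivide it, and apply (2) in $V$; compare \cite{DRS20}. We will not need
homotopies between DG-functors.

\section{Legendrian lifts of exact Lagrangian immersions in the circular
contactization}\label{sec:main}

\subsection{Setting}

Let $\Lambda^\circ$, $\Lambda$ and $L$ be as in Theorem \ref{thmB}, and let $\cE$
be the set of components of $\Lambda$. An \emph{ordered double point} is a pair
$(p,q)$ of distinct points of $\Lambda$ with the same projection. Its level
$\theta(q)-\theta(p)$ is not an integer, because $\Lambda^\circ$ is embedded. Let
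$n_a$ be the number of ordered double points of level $a$.

\subsubsection{Parallel copies}

Choose compactly supported functions $F_i$ on $P$, for $i\ge-1$, such that
$F_0=0$ and $F_j-F_i$ pulls back to a positive Morse function on $\Lambda$
whenever $i<j$. Viewed as contact Hamiltonians, they generate flows which preserve
$\alpha$ and cover Hamiltonian flows of $P$.

For each $\nu\ge1$ and $-1\le i\le\nu$, let $\Lambda_i$ be the image of $\Lambda$
under the flow of $F_i$ at a small time $\eta_\nu>0$, and let $L_i$ be its
projection. We omit $\nu$ from the notation. After a much smaller Hamiltonian
perturbation of the copies with $i\neq0$, the union of the $L_i$ has only
transverse double points. We take $\eta_\nu$ so small that the following hold.
\begin{itemize}
\item The Hamiltonians whose time-one maps give the copies have $C^\nu$-norm at
most $1/\nu$.
\item For $i\ne j$, the points of $L_i\cap L_j$ correspond to the critical points
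of $F_j-F_i$ on $\Lambda$ and to the ordered double points of $L$.
\end{itemize}
We give level $0$ to the points of the first kind. As $\nu\to\infty$, the height
of $\Lambda_j$ above $\Lambda_i$ at an intersection point converges to its level.
At a point of level $0$ this height is positive when $i<j$.

Choose $J^P_\nu$ as in Fact \ref{fact:lift}, simultaneously for all the links
\begin{equation}\label{links}
\bigcup_{i=-1}^{\nu}(\Lambda_i+m_i),\qquad m_i\in\Z .
\end{equation}
For $i\neq j$, let $C_a(i,j)$ be spanned by the points of $L_i\cap L_j$ of level
$a$, measured from $\Lambda_i$ to $\Lambda_j$.

\begin{lemma}\label{lem:floer}
Let $\nu$ be large and let $i,j,l$ be distinct. Counting rigid strips and
triangles defines a differential on $C_a(i,j)$, with cohomology $H_a(i,j)$, and
products $H_a(i,j)\otimes H_b(j,l)\to H_{a+b}(i,l)$ when $a$ or $b$ is zero.
Moreover:
\begin{enumerate}
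\item $H_0(i,j)\cong H^*(\Lambda)$, and $\dim H_a(i,j)=n_a$ for $a\ne0$;
\item there are cocycles $e_{ij}\in C_0(i,j)$ with $[e_{ij}][e_{jl}]=[e_{il}]$,
and multiplication by $[e_{ij}]$ on either side is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The $L_i$ are Hamiltonian images of $L$. We use the usual properties of Floer
cohomology: Hamiltonian invariance, the comparison with Morse cohomology, and the
fact that continuation elements compose and act as continuation maps (see
\cite[chapter II]{Sei08} and \cite[section 3.3]{GPS20}). Their proofs apply below
the energy at which bubbling begins, as in \cite{Che98} and, for immersions,
\cite{Aka15}.

We are in this range. Every curve that we count, and every auxiliary curve in
those proofs, has energy $O(1/\nu)$, with a constant independent of the almost
complex structure. The levels form a finite set, so such a curve can only break
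at points of the expected level. By exactness, a tree of bubbles would contain a
disc with a single corner. The area of that disc would be the length of a chord
of $\Lambda$, which is too large. This gives (2) and the computation of $H_0$.

For $a\ne0$, invariance allows us to replace $(L_i,L_j)$ by $(L,\phi(L))$, where
$\phi$ is generated by a small generic Hamiltonian which vanishes, together with
its differential, at the double points. The $n_a$ generators of level $a$ then all
have action exactly $a$, so the differential vanishes.
\end{proof}

\subsubsection{The filtered Fukaya category}

Take $m_i=im$ in \eqref{links}, with $m$ large, and consider the copies with
$i\ge0$. For $i<j$, all the points of $L_i\cap L_j$ give chords from the $i$-th
copy to the $j$-th, and there are no chords in the other direction. The counts of
polygons thus define a curved $A_\infty$-category $\cD_\nu$ with objects
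$X_0,\dots,X_\nu$ and
\[
\cD_\nu(X_i,X_j)=
\begin{cases}
\langle L_i\cap L_j\rangle & i<j,\\
\langle\text{ordered double points of }L_i\text{ of positive level}\rangle & i=j,\\
0 & i>j .
\end{cases}
\]
Let $(\cD,(e_i))$ be a limit of the sequence $(\cD_\nu,(e_{i,i+1}))$, placed in
weight $0$. From now on $\nu$ runs through the corresponding subsequence.

The area of a polygon is the height at its output minus the sum of the heights
at its inputs. Since heights converge to levels, the operations of $\cD$ do not
decrease the level. The curvature lies in the spaces $\cD(X_i,X_i)$, so it has
positive level. By Lemma \ref{lem:floer}, $\cD$ is a directed sequence.

\begin{defin}
The \emph{filtered Fukaya category} $\cF$ is the minimal model of $\cT(\cD)$ given
by Lemma \ref{lem:transfer}. We write $\iota:\cF\to\cT(\cD)$ for the weak
equivalence.
\end{defin}

By Lemma \ref{lem:tel}, the underlying space of $\cF$ is $\bigoplus_aH_a(1,2)$.
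By Lemma \ref{lem:floer}, this is the space described in the introduction.

\begin{prop}\label{prop:embedded}
If the components of $L$ are embedded, then $\cF$ has no curvature and is
quasi-equivalent to the Fukaya category $\Fuk(L)$ of \cite{Sei08}.
\end{prop}

\begin{proof}
The output of a polygon without inputs is a double point of a single component.
Hence $\mu^0_i=0$ and $\delta=\delta_0$. All the intersections between two copies
of the same component have level $0$, so $e_i$ is an ordinary continuation
cocycle. It follows that $\cT(\cD)$ and $\cF$ have no curvature, and that $\iota$
is a quasi-isomorphism. Moreover, $\cT(\cD)$ only involves polygons along which
the index of the copy strictly increases.

For each $\nu$, construct the Fukaya category of the components of
$L_0,\dots,L_\nu$ as in \cite[section 9]{Sei08}. For tuples of components of
$L_0$, use perturbation data independent of $\nu$. For tuples with strictly
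increasing indices, use $J^P_\nu$ and the zero Hamiltonian. Keep the morphisms from
$L_i$ to $L_j$ for $i<j$ and for $i=j=0$, pass to a limit, and give level $0$ to
every morphism.

The $e_i$ are isomorphisms in the cohomological Fukaya category. We therefore
obtain a directed sequence $\cU'$ with $\cU'(X_0,X_0)=\Fuk(L)$, in which
$\cdot\,e_0$ is a quasi-isomorphism. Its telescope algebra is $\cT(\cD)$ with the
levels forgotten. The construction of section \ref{sec:proofA}, with $M$ in place
of $M_{>0}$, now gives quasi-isomorphisms $\Fuk(L)\leftarrow Z\to\cF$.
\end{proof}

\subsection{Proof of the corollary and strategy}

We set $C=\cF[t^{\pm1}]_{>0}$. This is a positive minimal filtered
$A_\infty$-algebra.

\begin{proof}[Proof of the corollary, assuming Theorem \ref{thmB}]
(1) By Proposition \ref{prop:embedded}, $C$ has no curvature. For $h$ close to $1$
there is no chord of weight $0$ from a component to itself. The functor of Theorem
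\ref{thmB} therefore has no constant terms, and it preserves the trivial
augmentations. The bar construction of $\Omega C^\#$ is quasi-isomorphic to
$\F_\cE\oplus C^\#$ (see \cite[section 2.2]{EL23}). Dualizing gives
$E(CE(\Lambda^\circ))\simeq\F_\cE\oplus C$.

Under \eqref{ordered}, the levels of $\cF$ lie in $(-1,1)$, and $\cF_{>0}$
consists exactly of the morphisms from $L(m)$ to $L(m')$ with $m<m'$. So
$C=\cF_{>0}\oplus t\cF[t]$, and Proposition \ref{prop:embedded} gives
\eqref{petr}.

(2) Let $f$ be a Morse function on $S^1$ with two critical points, such that
$-1/4<\min f<0<\max f<1/4$. Take the zero section and the graph of $df$ in
$T^*S^1$, with primitives $f_1=1/4$ and $f_2=1/4+f$.

The algebra $C$ has no negative weights. Its part of weight $0$ is spanned by
$x:L(1)\to L(2)$ at the maximum and $y:L(2)\to L(1)$ at the minimum. All
operations vanish on this part. Indeed, it contains no endomorphism, and an
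alternating word of odd length at least $3$ has greater level than its only
possible output.

Both $x$ and $y$ are maxima of the relevant height difference, so both have degree
$1$. The words $(xy)^m$ thus all have degree $0$ and weight $0$ in the bar
construction of $\F_\cE\oplus C$. By (1), the cohomology of
$E(E(CE(\Lambda^\circ)))$ contains $\F[[xy]]$, which is uncountable. But the
morphism spaces of $CE(\Lambda^\circ)$ are countable.
\end{proof}

\paragraph{Strategy of proof.}
In section \ref{sec:small} we take a limit $\Omega A^\#$ of Chekanov-Eliashberg
categories for forms converging to $\alpha$, and we compare it with $\Omega C^\#$
using Theorem \ref{thmA}. In section \ref{sec:back} we relate these forms to the
one given in Theorem \ref{thmB}.

\subsection{Small perturbations of the contact form}\label{sec:small}

\subsubsection{The directed sequence $\cU$}

Let $\Lambda_i^\circ\subset V^\circ$ be the image of $\Lambda_i$. Fix a compactly
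supported function $g$ on $P$ which pulls back to a Morse function on $\Lambda$.
For each $\nu$, choose $\epsilon_\nu>0$ very small in terms of the copies and of
$J^P_\nu$. Let $h_\nu$ be a much smaller perturbation of $1+\epsilon_\nu g$ for
which $\bigcup_i\Lambda_i^\circ$ is chord generic, with $h_\nu\to1$. Let $J_\nu$
be regular and very close to the lift of $J_\nu^P$.

For large $\nu$, the chords of weight at most $\nu$ are of two types.
\begin{itemize}
\item Let $x$ be a point of $L_i\cap L_j$ or an ordered double point of $L_i$. For
each $k$ such that $k$ plus the height at $x$ is positive, there is one chord
$t^kx$ of weight $k$. We give it level $k+a(x)$.
\item For each $k\ge1$, there are chords close to the $k$-fold fibers through
$\Lambda_i^\circ$. We give them level $k$. For $i=0$ they are indexed by the
critical points of $g$ on $\Lambda$.
\end{itemize}
Lengths converge to levels as $\nu\to\infty$.

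Lemma \ref{lem:stable}, applied to finitely many of the links \eqref{links}, shows
that the following holds if the perturbations are small enough.
\begin{itemize}
\item[$(*)$] Consider discs whose ends have weight at most $\nu$, and whose lift to
$\R\times V$ has boundary on at most one translate of each $\Lambda_i$. Their ends
are of the form $t^{k_m}x_m$, with $k_0=k_1+\dots+k_d$. Their count equals the
count of $J^P_\nu$-holomorphic polygons with inputs $x_1,\dots,x_d$ and output
$x_0$.
\end{itemize}
The condition holds when the boundary arcs lie on distinct copies. It also holds
when the index of the copy is non-decreasing along the boundary and all the inputs
from a copy to itself have weight $0$.

Let $\cU_\nu$ be the category with objects $X_0,\dots,X_\nu$ whose morphisms are
spanned by:
\begin{itemize}
\item all the chords from $\Lambda_i^\circ$ to $\Lambda_j^\circ$, for $0\le i<j$;
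\item all the chords from $\Lambda_0^\circ=\Lambda^\circ$ to itself;
\item the chords of weight $0$ from $\Lambda^\circ_i$ to itself, for $i\ge1$.
\end{itemize}
These spaces are closed under the operations $\mu^d$, $d\ge0$, of the link,
because the operations preserve the weight. Let $\cU$ be a limit of the $\cU_\nu$.
It is a filtered $A_\infty$-category, since lengths converge to levels.

By $(*)$, the operations of $\cU$ with no input in $\cU(X_0,X_0)$ are those of
$\cD[t^{\pm1}]$. Hence $\cU$ is a directed sequence, with the same elements $e_i$
and $\mu_i^0$ as $\cD$, and
\begin{equation}\label{tlinear}
\cT(\cU)=\cT(\cD)[t^{\pm1}]_{\ge0}.
\end{equation}
Strict triangularity is essential here. The only endomorphisms of the $X_i$ which
enter the operations of $\cT(\cU)$ are the entries of $\delta$, and these have
weight $0$.

The algebra $A=\cU(X_0,X_0)$ is positive. The differential of any given generator
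of $\Omega A^\#$ agrees, for large $\nu$, with its differential in
$CE(\Lambda^\circ,h_\nu,J_\nu)$.

\subsubsection{Multiplication by $e_0$}

Property $(*)$ says nothing about the chords close to the fibers. We deal with
them using the copy $\Lambda_{-1}$.

\begin{lemma}\label{lem:key}
The map $\cdot\,e_0:\gr A\to\gr\cU(X_0,X_1)$ is a quasi-isomorphism in all
positive levels.
\end{lemma}

\begin{proof}
Fix a weight $k$ and a level $k+a>0$. The statement involves finitely many
structure constants, so it suffices to prove it for all large $\nu$. For
$i\in\{-1,0,1\}$, let $W_i$ be the complex spanned by the chords from
$\Lambda^\circ_0$ to $\Lambda_i^\circ$ of weight $k$ and level $k+a$.

Write the $A_\infty$-relation of the link with inputs $y\in W_{-1}$, $e_{-1,0}$,
$e_{0,1}$ and output in $W_1$. The discs involved have energy tending to $0$.
Therefore no curvature term appears, and only the level-preserving parts of the
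operations contribute. The relation shows that the composition
\[
H(W_{-1})\xrightarrow{\ \cdot\,e_{-1,0}\ }H(W_0)
\xrightarrow{\ \cdot\,e_{0,1}\ }H(W_1)
\]
is multiplication by $e_{-1,0}\cdot e_{0,1}$.

This last product, and its action $W_{-1}\to W_1$, count triangles with boundary
on three distinct copies. By $(*)$ and Lemma \ref{lem:floer}, the composition is
thus the isomorphism $H_a(0,-1)\to H_a(0,1)$ given by $e_{-1,1}$. Hence
$H(W_0)\to H(W_1)$ is surjective. It remains to show that
$\dim H(W_0)\le\dim H(W_1)$.

If $a\neq0$, then $\dim W_0=n_a=\dim H(W_1)$ by Lemma \ref{lem:floer}.

If $a=0$, then $k\ge1$. Lift to $V$, and fix a small interval $I$ around $k$. For
$i=0,1$, the complex $W_i$ is dual to the summand of $C_I$ spanned by the chords
from $\Lambda$ to $\Lambda_i+k$. The Legendrians $\Lambda$ and $\Lambda+k$ are
disjoint, and the isotopy from $\Lambda+k$ to $\Lambda_1+k$ becomes arbitrarily
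small as $\nu\to\infty$. So for large $\nu$ it avoids $\Lambda$, and $I$ remains a
window throughout. Fact \ref{fact:cont}(3) gives $H(W_0)\cong H(W_1)$.
\end{proof}

\begin{prop}\label{prop:limit}
There is a weight-preserving quasi-isomorphism $\Omega A^\#\to\Omega C^\#$.
\end{prop}

\begin{proof}
Extend $\iota:\cF\to\cT(\cD)$ $t$-linearly. By \eqref{tlinear}, it restricts to a
morphism $C\to\cT(\cU)$ whose graded linear part is a quasi-isomorphism in all
positive levels. By Lemma \ref{lem:key}, Theorem \ref{thmA} applies.
\end{proof}

\subsection{Back to the given contact form}\label{sec:back}

Let $(h,J)$ be the data in Theorem \ref{thmB}. We need the invariance of the
Chekanov-Eliashberg category in a form which is uniform in $\nu$. The length of
an element is the greatest length of a word occurring in it.

\begin{lemma}\label{lem:control}
There are a constant $K$ and weight-preserving DG-functors
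$\Phi_\nu:CE(\Lambda^\circ,h,J)\to CE(\Lambda^\circ,h_\nu,J_\nu)$ with the
following properties, for all $\ell\le\nu$.
\begin{enumerate}
\item[(a)] $\Phi_\nu$ multiplies lengths by at most $K$.
\item[(b)] Every cycle of length $\le\ell$ in the target can be written
$\Phi_\nu y+\partial w$, where $y$ is a cycle and $y,w$ have length $\le K\ell$.
\item[(c)] If $y$ is a cycle and $\Phi_\nu y=\partial w$, with $y,w$ of length
$\le\ell$, then $y$ is the boundary of an element of length $\le K\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join $h$ to $h_\nu$ by a path $(h^s)_{s\in[0,1]}$ of admissible functions, obtained
by a small generic perturbation of the straight segment. Then
$|\partial_s\log h^s|\le\kappa$ for some $\kappa>0$ independent of $\nu$. Put
$K=e^{4\kappa}$ and $T=e^{5\kappa}\nu$.

By genericity, each $h^s$ has finitely many chords below any given length, and
they move in continuous branches with isolated births and deaths. Along a branch,
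the derivative of the length is the integral of $\partial_s(\alpha/h^s)$ over the
chord. The logarithm of the length is therefore $\kappa$-Lipschitz in $s$.

\emph{A short step.} Fix $u\in[0,1]$. Let $s<s'$ be generic parameters close to
$u$, with $u\in[s,s']$, and set $\rho=\kappa(s'-s)$. Choose regular almost complex
structures, and let $\Phi$ be the functor of Fact \ref{fact:cont} from $h^s$ to
$h^{s'}$.

Each chord of $h^s$ or $h^{s'}$ of length $\le2T$ is joined by a branch to a chord
of $h^u$. In this step, its level will mean the length of that chord of $h^u$. The
level and the length of a word differ by a factor at most $e^\rho$, so $\partial$
and $\Phi$ multiply levels by at most $e^{4\rho}$. Only finitely many numbers
below $2T$ are lengths of words for $h^u$. For small $\rho$, the maps $\partial$
and $\Phi$ therefore do not increase the level on words of level $\le T$.

Apply Fact \ref{fact:cont}(2) to a small window around each level. By Lemma
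\ref{lem:cobar}, $\Phi$ is then a quasi-isomorphism on the words of level
$\le\ell$, for every $\ell\le T$. Converting levels back into lengths, we find
that $\Phi$ satisfies (a), (b) and (c) with constant $e^{2\rho}$, for all
$\ell\le K\nu$.

\emph{Composition.} By compactness, $[0,1]$ can be cut into finitely many such
steps. Let $\Phi_\nu$ be the composition of the corresponding functors. The product
of their constants is $e^{2\kappa}$, which gives (a).

For (b), pull the cycle back one step at a time. The successive cycles and error
terms have length at most $e^{2\kappa}\ell$. Pushing the error terms forward costs
another factor $e^{2\kappa}$.

For (c), all the intermediate images of $y$ have length at most $e^{2\kappa}\ell$.
Pulling the primitive back one step at a time costs another factor $e^{2\kappa}$.
\end{proof}

\subsection{Proof of the main result}

For large $\nu$, the words of $CE(\Lambda^\circ,h_\nu,J_\nu)$ below a given length
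lie in a fixed finite-dimensional subspace of $\Omega A^\#$. By Lemma
\ref{lem:control}(a), we can therefore pass to a subsequence along which
$\Phi_\nu(c)$ is eventually constant for every chord $c$. The limit is a
weight-preserving DG-functor
\[
\Phi:CE(\Lambda^\circ,h,J)\to\Omega A^\# ,
\]
which is the identity on objects.

Let $z$ be a cycle of $\Omega A^\#$. For large $\nu$ it is a cycle of
$CE(\Lambda^\circ,h_\nu,J_\nu)$, of bounded length. By (b), we have
$z=\Phi_\nu y_\nu+\partial w_\nu$, where the cycles $y_\nu$ and the elements
$w_\nu$ lie in finite-dimensional spaces independent of $\nu$. On these spaces,
$\Phi_\nu$ and the differential eventually agree with their limits. Hence $\Phi$
is surjective on homology.

If $y$ is a cycle and $\Phi y=\partial w$, then the same equation holds for
$\Phi_\nu$ when $\nu$ is large. By (c), $y$ is a boundary. Hence $\Phi$ is
injective on homology.

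Composing $\Phi$ with the quasi-isomorphism of Proposition \ref{prop:limit} proves
Theorem \ref{thmB}. All the maps used are counts of rigid curves or are built from
homogeneous splittings, so they preserve the degree when it is defined. \qed

\begin{rmk}
Applied to the part of $\cU$ of weight $0$, Theorem \ref{thmA} shows that
$\Omega(\cF_{>0})^\#$ is quasi-isomorphic to the Chekanov-Eliashberg category of
$\Lambda$ in $\R\times P$. So the same category $\cF$ computes the invariants of
the Legendrian in both contactizations. The curvature cannot be avoided in
general: it is nonzero whenever $CE(\Lambda)$ has no augmentation.
\end{rmk}

\begin{thebibliography}{BEHWZ03}

\bibitem[AS10]{AS10} M. Abouzaid, P. Seidel, \emph{An open string analogue of
Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem[Aka15]{Aka15} M. Akaho, \emph{Symplectic displacement energy for exact
Lagrangian immersions}, arXiv:1505.06560.

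\bibitem[AJ10]{AJ10} M. Akaho, D. Joyce, \emph{Immersed Lagrangian Floer theory},
J. Differential Geom. 86 (2010).

\bibitem[BKK26]{BKK26} H. Bae, J. Kang, S. Kim, \emph{Rabinowitz Floer homology
for Legendrian submanifolds in prequantization bundles}, arXiv:2606.31674.

\bibitem[BCSW24]{BCSW24} K. Blakey, S. Chanda, Y. Sun, C. Woodward,
\emph{Augmentation varieties and disk potentials II}, arXiv:2401.13021.

\bibitem[BEE12]{BEE12} F. Bourgeois, T. Ekholm, Y. Eliashberg, \emph{Effect of
Legendrian surgery}, Geom. Topol. 16 (2012).

\bibitem[BEHWZ03]{BEHWZ03} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki,
E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7
(2003).

\bibitem[Che98]{Che98} Y. Chekanov, \emph{Lagrangian intersections, symplectic
energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998).

\bibitem[Che02]{Che02} Y. Chekanov, \emph{Differential algebra of Legendrian
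links}, Invent. Math. 150 (2002).

\bibitem[DR16a]{DR16a} G. Dimitroglou Rizell, \emph{Lifting pseudo-holomorphic
polygons to the symplectisation of $P\times\R$ and applications}, Quantum Topol. 7
(2016).

\bibitem[DR16b]{DR16b} G. Dimitroglou Rizell, \emph{Legendrian ambient surgery and
Legendrian contact homology}, J. Symplectic Geom. 14 (2016).

\bibitem[DRS20]{DRS20} G. Dimitroglou Rizell, M. Sullivan, \emph{The persistence
of the Chekanov-Eliashberg algebra}, Selecta Math. 26 (2020).

\bibitem[Ekh08]{Ekh08} T. Ekholm, \emph{Rational symplectic field theory over
$\Z_2$ for exact Lagrangian cobordisms}, J. Eur. Math. Soc. 10 (2008).

\bibitem[EES07]{EES07} T. Ekholm, J. Etnyre, M. Sullivan, \emph{Legendrian contact
homology in $P\times\R$}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[EL23]{EL23} T. Ekholm, Y. Lekili, \emph{Duality between Lagrangian and
Legendrian invariants}, Geom. Topol. 27 (2023).

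\bibitem[Eli98]{Eli98} Y. Eliashberg, \emph{Invariants in contact topology},
Proceedings of the ICM, Vol. II (Berlin, 1998).

\bibitem[Fuk17]{Fuk17} K. Fukaya, \emph{Unobstructed immersed Lagrangian
correspondence and filtered $A_\infty$ functor}, arXiv:1706.02131.

\bibitem[FOOO09]{FOOO09} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian
intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

\bibitem[GPS20]{GPS20} S. Ganatra, J. Pardon, V. Shende, \emph{Covariantly
functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131
(2020).

\bibitem[KPS24]{KPS24} T. Kuwagaki, A. Petr, V. Shende, \emph{On Fukaya categories
and prequantization bundles}, arXiv:2406.08852.

\bibitem[Pet22]{Pet22} A. Petr, \emph{Mapping tori of $A_\infty$-autoequivalences
and Legendrian lifts of exact Lagrangians in circular contactizations},
arXiv:2212.02207.

\bibitem[Sab03]{Sab03} J. Sabloff, \emph{Invariants of Legendrian knots in circle
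bundles}, Commun. Contemp. Math. 5 (2003).

\bibitem[Sei08]{Sei08} P. Seidel, \emph{Fukaya categories and Picard-Lefschetz
theory}, European Mathematical Society, 2008.

\bibitem[Sei09]{Sei09} P. Seidel, \emph{Symplectic homology as Hochschild
homology}, Proc. Sympos. Pure Math. 80 (2009).

\end{thebibliography}

\end{document}
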